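\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\tO}{\widetilde O}
\newcommand{\sM}{\mathsf M}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\title{Metric pair correlation of fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\alpha>0$. We show that the sequence $(\alpha n^\theta)_{n\in\N}$ has
Poissonian pair correlation modulo one for almost every exponent
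$\theta\in(0,1)$. This settles the metric problem for powers of sublinear
growth.

The same method covers almost every $\theta>5/2$. The best earlier result, due
to Shubin, covers almost every $\theta\in(0,3/5)\cup(3,\infty)$. The range
$1<\theta<5/2$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and description of the main results}

Weyl \cite{Weyl} and Koksma \cite{Koksma} discovered that a sequence depending
on a real parameter can often be shown to be uniformly distributed, for almost
every value of the parameter, by integrating the square of an exponential sum.
Bergelson and Moreira \cite{BM} recently carried this method over to analytic
curves. They combine it with an estimate of Wright which holds uniformly over a
finite dimensional space of analytic phases. In this paper we apply the same
combination to a question not treated in \cite{BM}: the behaviour of the first
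$N$ terms of a sequence at the scale $1/N$ of their mean spacing.

We begin with the basic statistic at this scale. We write $\|u\|$ for the
distance from $u\in\R$ to $\Z$, and $e(u)=e^{2\pi iu}$.

\begin{definition}[Poissonian pair correlation]
A real sequence $(x_n)_{n\in\N}$ has \emph{Poissonian pair correlation} if for
every $s>0$,
\[
\lim_{N\to\infty}\frac1N\Big|\big\{(m,n):1\le m\ne n\le N,\
\|x_m-x_n\|\le s/N\big\}\Big|=2s .
\]
\end{definition}

Independent uniform random points have this property almost surely. Among
arithmetic sequences, the powers $x_n=\alpha n^\theta$ have received particular
attention. When $\theta$ is fixed and $\alpha$ is random, the picture is
complete. The pair correlation is Poissonian for almost every $\alpha$ by work
of Rudnick and Sarnak \cite{RS} for integers $\theta\ge2$, of Aistleitner,
El-Baz and Munsch \cite{AEM} for $\theta>1$, and of Rudnick and Technau
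\cite{RT} for $0<\theta<1$.

Much less is known when $\alpha$ is prescribed, even for $\alpha=1$. El-Baz,
Marklof and Vinogradov \cite{EMV} treated $\sqrt n$ with the squares removed.
Lutsko, Sourmelidis and Technau \cite{LST} treated every $\alpha>0$ and every
$0<\theta<14/41$, and Radziwi\l\l{} and Shubin \cite{RaSh} extended this to
$\theta<43/117$.

It is therefore natural to fix $\alpha$ and ask about almost every exponent.
Technau and Yesha \cite{TY} were the first to do so, and obtained almost every
$\theta>7$. The closest earlier work is the following theorem, whose proof rests
on moments of the zeta function and on exponent pairs.

\begin{theorem}[Shubin {\cite{Shubin}}]
For every $\alpha>0$ and almost every $\theta\in(0,3/5)\cup(3,\infty)$, the
sequence $(\alpha n^\theta)_{n\in\N}$ has Poissonian pair correlation.
\end{theorem}

Our main result answers the question in the whole sublinear range.

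\begin{theorem}\label{thm_small}
For every $\alpha>0$ and almost every $\theta\in(0,1)$, the sequence
$(\alpha n^\theta)_{n\in\N}$ has Poissonian pair correlation.
\end{theorem}

The argument also lowers the threshold for large exponents.

\begin{theorem}\label{thm_large}
For every $\alpha>0$ and almost every $\theta>5/2$, the sequence
$(\alpha n^\theta)_{n\in\N}$ has Poissonian pair correlation.
\end{theorem}

We stress that we do not reach the exponents between $1$ and $5/2$; see
Section~\ref{sec_remaining}. Both theorems follow from one mean value estimate.
For $f\in C_c^\infty(\R)$ put
\[
f_N(u)=\sum_{j\in\Z}f\big(N(u+j)\big)=\frac1N\sum_{k\in\Z}\widehat f(k/N)e(ku).
\]

\begin{theorem}\label{thm_mean}
Let $\alpha>0$, let $0<\tau<1$ and let $f\in C_c^\infty(\R)$ be non-negative.
Let $\Theta$ be a compact interval contained in $(0,1/2)$, in $(1/2,1)$ or in
$(5/2,\infty)$. Then there exists $\delta>0$ such that
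\begin{equation}\label{eq_mean}
\int_\Theta\bigg|\frac1N\sum_{\substack{\tau N<m,n\le N\\ m\ne n}}
f_N(\alpha m^\theta-\alpha n^\theta)-(1-\tau)^2\widehat f(0)\bigg|\,d\theta
\ll N^{-\delta}.
\end{equation}
\end{theorem}

Here is an outline of the proof. The task is to show that a sum of
$e(\alpha k(m^\theta-n^\theta))$ over $k,m,n\asymp N$ is usually $o(N^2)$.
Expanding its square produces about $N^6$ integrals in $\theta$. Many of them
have a stationary point and size about $N^{-(1+\theta)/2}$, so adding their
absolute values cannot succeed below $\theta=3$.

Instead, we apply van der Corput differencing in $m$ and $n$ \emph{before}
integrating, with shifts slightly longer than $\sqrt N$. The integral over
$\theta$ then shortens the shift in $k$ at no cost. (A continuous average is
used to shorten a shift in a similar way in Heath-Brown's work on cubic forms
\cite{HB}.) The phases that survive are close to directional derivatives of a
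single function. They thus form a three dimensional linear family of analytic
functions, as in the setting of \cite{BM}.

We need the sharp rate of decay for this family, and an unspecified power saving
would not suffice. We obtain the sharp rate, on average over the direction, at
all points away from the zeros of a certain discriminant. The points near those
zeros are discarded with the help of the following sublevel set form of Wright's
estimate.

\begin{theorem}\label{thm_sublevel}
Let $\Omega\subset\R^d$ be a compact box with non-empty interior, and let $V$ be
a finite dimensional space of real analytic functions on a connected
neighbourhood of $\Omega$. Then there exist $C,c>0$ such that for every non-zero
$g\in V$ and every $u>0$,
\[
\meas\big\{z\in\Omega:|g(z)|\le u\sup\nolimits_\Omega|g|\big\}\le Cu^c .
\]
\end{theorem}

Estimates of this type are standard. The proof we give is Wright's compactness
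argument from the appendix to \cite{BM}.

\subsection{Structure of the paper}
Section~\ref{sec_reduction} derives Theorems~\ref{thm_small} and~\ref{thm_large}
from Theorem~\ref{thm_mean}, studies the family of phases, and reduces
Theorem~\ref{thm_mean} to a second moment bound. That bound is proved in
Section~\ref{sec_moment}. Section~\ref{sec_remaining} records what is left open.
The appendix contains the proof of Theorem~\ref{thm_sublevel} and two lemmas of
calculus.

\section{From pair correlation to exponential sums}\label{sec_reduction}

\subsection{Passing to almost every exponent}

The first step is the classical passage through a slowly growing subsequence.

\begin{proof}[Proof of Theorems~\ref{thm_small} and~\ref{thm_large}, assuming
Theorem~\ref{thm_mean}]
It suffices to consider $\theta$ in one interval $\Theta$ as in
Theorem~\ref{thm_mean}. Put $x_n=\alpha n^\theta$, and let $P_N(\tau,s)$ be the
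number of pairs $m\ne n$ in $(\tau N,N]$ with $\|x_m-x_n\|\le s/N$.

Let $N_i=\lceil e^{\sqrt i}\rceil$. The bounds \eqref{eq_mean} are summable
along $N_i$, so the integrand tends to $0$ almost everywhere along $N_i$. Apply
this to all rational $\tau$ and to a countable family of functions $f$
approximating the indicators of intervals from above and below. For almost every
$\theta$ we get $P_{N_i}(\tau,s)/N_i\to2s(1-\tau)^2$ for all rational
$\tau\in(0,1)$ and $s>0$. Fix such a $\theta$.

Suppose that $\tau_-<\tau<\tau_+$ and $s_-<s<s_+$. Since $N_{i+1}/N_i\to1$, for
large $i$ and $N_i\le N<N_{i+1}$ we have
\[
P_{N_i}(\tau_+,s_-)\le P_N(\tau,s)\le P_{N_{i+1}}(\tau_-,s_+).
\]
Hence
\begin{equation}\label{eq_tau}
P_N(\tau,s)/N\to2s(1-\tau)^2\qquad\text{for all }0<\tau<1,\ s>0.
\end{equation}

It remains to let $\tau\to0$. For a finite set $A\subset\N$ and $j\in\Z/N\Z$,
let $c_A(j)$ count the $n\in A$ with $x_n\in[j/N,(j+1)/N)$ modulo one. If
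$A=\N\cap(2^{i-1},2^i]$ and $2^i\le2N$, then \eqref{eq_tau} gives
\[
\|c_A\|_{\ell^2}^2\le|A|+P_{2^i}(1/2,2)\ll_\theta2^i .
\]
By the triangle inequality, $\|c_{[1,M]}\|_{\ell^2}\ll_\theta\sqrt M$ for
$1\le M\le N$. So the number of pairs with $m\le\tau N$, $n\le N$ and
$\|x_m-x_n\|\le s/N$ is at most
\[
\sum_{|l|\le s+1}\sum_jc_{[1,\tau N]}(j)\,c_{[1,N]}(j+l)\ll_{\theta,s}\sqrt\tau\,N .
\]
Together with \eqref{eq_tau}, this finishes the proof.
\end{proof}

From now on $\alpha,\tau,f,\Theta$ are fixed, implied constants may depend on
them, and $N$ is large. We put $\theta_0=\min\Theta$ and
$\Omega=[\tau,1]^2\times\Theta$.

\subsection{A finite dimensional family of phases}\label{sec_family}

For $z=(\kappa,x,y,\theta)$ with $\kappa,x,y>0$ let
\[
\Phi(z)=N^\theta\kappa(x^\theta-y^\theta),
\]
so that $k(m^\theta-n^\theta)=N\Phi(k/N,m/N,n/N,\theta)$. For $v\in\R^3$ let
$\Phi_v=v_1\partial_\kappa\Phi+v_2\partial_x\Phi+v_3\partial_y\Phi$. We always
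differentiate $\Phi_v$ with $v$ held fixed, and express the result in terms of
\[
X=x^\theta,\quad Y=y^\theta,\quad\mu=\log(Nx),\quad\nu=\log(Ny),\quad
(r,p,q)=\Big(v_1,\frac{\kappa v_2}x,\frac{\kappa v_3}y\Big).
\]
Thus $\Phi_v=N^\theta\big(X(r+\theta p)-Y(r+\theta q)\big)$. Three polynomials
in $X,Y,\mu,\nu,\theta$ measure the non-degeneracy of this family.

\smallskip
\noindent\textbf{(a)} The vector
$N^{-\theta}(\kappa\partial_\kappa,x\partial_x,y\partial_y)\Phi_v$ equals
\[
\theta\Big(Xp-Yq,\ X\big(r+(\theta-1)p\big),\ -Y\big(r+(\theta-1)q\big)\Big).
\]
As a linear function of $(r,p,q)$ it has determinant
$\theta^3(\theta-1)XY\Delta_1$, where $\Delta_1=X-Y$.

\smallskip
\noindent\textbf{(b)} For $j\ge1$ put
$\ell_j(v)=N^{-\theta}\partial_\theta^j\Phi_v$, that is,
\[
\ell_j(v)=(X\mu^j-Y\nu^j)r+X(j\mu^{j-1}+\theta\mu^j)p-Y(j\nu^{j-1}+\theta\nu^j)q .
\]
Let $\Delta_2$ be the determinant of $\ell_1,\ell_2,\ell_3$ as linear forms in
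$(r,p,q)$.

\smallskip
\noindent\textbf{(c)} Let $D=\operatorname{diag}(\kappa,x,y,1)$ and
$\sM=N^{-\theta}D(\nabla^2\Phi_v)D$, where $\nabla^2$ is the Hessian in all four
variables. With $\theta'=\theta(\theta-1)$, the entries of this symmetric matrix
are
\begin{gather*}
\sM_{11}=\sM_{23}=0,\qquad\sM_{12}=\theta'Xp,\qquad\sM_{13}=-\theta'Yq,\qquad
\sM_{44}=\ell_2(v),\\
\sM_{22}=\theta'X\big(r+(\theta-2)p\big),\qquad
\sM_{33}=-\theta'Y\big(r+(\theta-2)q\big),\\
\sM_{14}=(1+\theta\mu)Xp-(1+\theta\nu)Yq,\\
\sM_{24}=X\big((1+\theta\mu)r+(2\theta-1+\theta'\mu)p\big),\\
\sM_{34}=-Y\big((1+\theta\nu)r+(2\theta-1+\theta'\nu)q\big).
\end{gather*}
Parametrize the plane $\ell_1=0$ by $\zeta=(\zeta_1,\zeta_2)$ through
\begin{equation}\label{eq_plane}
(r,p)=(1+\theta\nu)Y\zeta,\qquad q=(X\mu-Y\nu)\zeta_1+X(1+\theta\mu)\zeta_2 .
\end{equation}
Write $\sM(\zeta)$ for the resulting matrix and $J(\zeta)=\det\sM(\zeta)$. This
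is a binary quartic form. Let $\Delta_3$ be the resultant of the cubic forms
$\partial_{\zeta_1}J$ and $\partial_{\zeta_2}J$. It is non-zero exactly when $J$
has four distinct complex linear factors.

\smallskip
Let $\Delta_N(x,y,\theta)$ be the function on $\Omega$ obtained from
$\Delta_1\Delta_2\Delta_3$ by substituting the values of $X,Y,\mu,\nu$. The
three factors and their first derivatives are $O((\log N)^{O(1)})$ on $\Omega$.

\begin{lemma}\label{lem_generic}
There is $c\in(0,1]$ such that
$\meas\{(x,y,\theta)\in\Omega:|\Delta_N|\le u\}\ll u^c$, uniformly for $u>0$ and
large $N$.
\end{lemma}

\begin{proof}
We first check that each $\Delta_i$ is a non-zero polynomial in five independent
variables. This is clear for $\Delta_1$. At $X=Y=\mu=1$, $\nu=0$, the rows
defining $\Delta_2$ are $(1,1+\theta,-1)$, $(1,2+\theta,0)$ and
$(1,3+\theta,0)$, so $\Delta_2=-1$.

For $\Delta_3$ take $(X,Y,\mu,\nu,\theta)=(1,\frac52,-\frac12,0,2)$. Then
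\eqref{eq_plane} gives $(r,p)=\frac52\zeta$ and $Yq=-r/2$, and
\[
J=\det\begin{pmatrix}
0&2p&r&r/2\\ 2p&2r&0&2p\\ r&0&-5r&-r\\ r/2&2p&-r&r/4-p/2
\end{pmatrix}
=rp\,(r^2+rp-10p^2).
\]
The four linear factors are distinct, so $\Delta_3\ne0$ at this point.

Now write $\Delta_N=\sum_i(\log N)^iF_i(x,y,\theta)$. The finitely many $F_i$
are analytic for $x,y>0$ and do not depend on $N$. For fixed $\theta\ne0$, the
functions $\log x,\log y,x^\theta,y^\theta$ are algebraically independent, so
$F_0\not\equiv0$. The highest non-zero term dominates for large $N$, whence
$\sup_\Omega|\Delta_N|\gg1$. Apply Theorem~\ref{thm_sublevel} to the span of the
$F_i$.
\end{proof}

\subsection{Discarding the degenerate terms}\label{sec_discard}

Let $\varepsilon>0$ be sufficiently small in terms of $\Theta$, and put
$\eta=N^{-\varepsilon}$. We write $A\lesssim B$, or $A=\tO(B)$, if
$|A|\ll_\varepsilon\eta^{-C}B$ for an \emph{absolute} constant $C$. We write
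$A\approx B$ if $A\lesssim B\lesssim A$. Powers of $\log N$ are absorbed by this
notation. A quantity is \emph{negligible} if it is $O_\varepsilon(N^{-100})$.

Fix a smooth $\psi\ge0$ supported in $[-1,1]$ with $\sum_{i\in\Z}\psi(u-i)=1$.
The functions
\begin{equation}\label{eq_partition}
\psi(\eta^{-2}x-i)\,\psi(\eta^{-2}y-j)\,\psi(\eta^{-2}\theta-l),\qquad i,j,l\in\Z,
\end{equation}
form a partition of unity subordinate to cubes of side $2\eta^2$. Call such a
cube \emph{good} if it lies in the interior of $\Omega$ and $|\Delta_N|\ge\eta$
on it. The other cubes meeting $\Omega$ are \emph{bad}. A bad cube either meets
the boundary of $\Omega$ or satisfies $|\Delta_N|\le2\eta$ throughout. By
Lemma~\ref{lem_generic}, the volumes of the bad cubes add up to $O(\eta^c)$.

Take a good cube, with indices $i,j,l$, and an integer $i_0$ such that the
interval $\eta^6[i_0-1,i_0+1]$ meets $[\eta^5,\eta^{-1}]$. For $\xi=(k,m,n)$
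define
\begin{gather*}
w(\xi)=\widehat f\Big(\frac kN\Big)\psi\Big(\frac k{\eta^6N}-i_0\Big)
\psi\Big(\frac m{\eta^2N}-i\Big)\psi\Big(\frac n{\eta^2N}-j\Big),\qquad
\chi(\theta)=\psi(\eta^{-2}\theta-l),\\
\Sigma(\theta)=\sum_{\xi\in\Z^3}w(\xi)\,e\big(\alpha k(m^\theta-n^\theta)\big).
\end{gather*}
The following bound is proved in Section~\ref{sec_moment}.

\begin{proposition}\label{prop_moment}
There is $\gamma>0$, depending only on $\Theta$, such that for all sufficiently
small $\varepsilon$ and all $i_0,i,j,l$ as above,
\[
\int\chi(\theta)|\Sigma(\theta)|^2\,d\theta\lesssim N^{4-2\gamma}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_mean}, assuming
Proposition~\ref{prop_moment}]
For $\tau N<n<m\le N$ put $u(\theta)=\alpha(m^\theta-n^\theta)$. On $\Theta$
this function is increasing and convex, and
\begin{equation}\label{eq_u}
u'\ge u\gg(m-n)N^{\theta_0-1}.
\end{equation}
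We claim that for every interval $\Theta'\subset\Theta$,
\begin{equation}\label{eq_first}
\int_{\Theta'}f_N(\pm u(\theta))\,d\theta\ll
\frac1N\Big(|\Theta'|+\frac1{1+\min_{\Theta'}u}\Big).
\end{equation}
Indeed, by \eqref{eq_u} the integrand vanishes unless $u$ is within $O(1/N)$ of
a positive integer. The first such integer contributes at most a constant times
the second term, since $u'\ge u$. For each later one, convexity shows that the
time spent near it is $O(1/N)$ times the time elapsed since the preceding one.
This proves the claim.

Insert the partition \eqref{eq_partition}, with $(x,y)=(m/N,n/N)$, into the sum
in \eqref{eq_mean}. We bound the part coming from bad cubes in $L^1(\Theta)$. By
\eqref{eq_first} with $\Theta'=\Theta$, the pairs with $|m-n|\le\eta N$
contribute $O(\eta)$ in total. For the other pairs
$u\gg\eta N^{\theta_0}\ge\eta^{-2}$, so by \eqref{eq_first} each bad cube
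contributes $O(\eta^6)$, the order of its volume. The bad cubes therefore
contribute $O(\eta^c)$.

On good cubes $\Delta_1\ne0$, so the condition $m\ne n$ is automatic. There we
expand $f_N$ into its Fourier series. The frequency $k=0$ gives
$(1-\tau)^2\widehat f(0)$, up to an error $O(\eta^c)$ in $L^1(\Theta)$. What
remains is
\[
\frac1{N^2}\sum_{(i,j,l)\text{ good}}\psi(\eta^{-2}\theta-l)
\sum_{k\ne0}\widehat f(k/N)\,S_i(k)\overline{S_j(k)},
\]
where $S_i(k)=\sum_m\psi(m/(\eta^2N)-i)\,e(\alpha km^\theta)$. By conjugation we
may assume $k>0$. The terms with $k>N/\eta$ are negligible, by the rapid decay
of $\widehat f$.

Since $u'$ is monotone, \eqref{eq_u} and the first derivative test give
\[
\int_\Theta|S_i(k)|^2\,d\theta\ll N+\frac{N^{2-\theta_0}\log N}k .
\]
There are $O(\eta^{-4})$ pairs $(i,j)$. By Cauchy--Schwarz, the terms with
$k<\eta^5N$ contribute, in absolute value,
\[
\ll\eta^{-4}\big(\eta^5+N^{-\theta_0}(\log N)^2\big)\ll\eta .
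\]

Finally, insert the partition of unity $\psi(k/(\eta^6N)-i_0)$. The pieces not
covered by the last two estimates are $\tO(1)$ terms of the form
$N^{-2}\chi\Sigma$. By Proposition~\ref{prop_moment} and Cauchy--Schwarz their
total $L^1$ norm is $\lesssim N^{-\gamma}$. This is $O(N^{-\gamma/2})$ once
$\varepsilon$ is small enough, and \eqref{eq_mean} follows.
\end{proof}

\section{The second moment}\label{sec_moment}

In this section we prove Proposition~\ref{prop_moment}. Choose
$0<\gamma\le1/100$ so that $\Theta$ is contained in one of
\begin{equation}\label{eq_gamma}
(0,\tfrac12-2\gamma],\qquad[\tfrac12+5\gamma,\,1-4\gamma],\qquad
[\tfrac52+14\gamma,\,\infty).
\end{equation}
Let $\cB\subset\R^4$ be the product of $\eta^6[i_0-1,i_0+1]$ with the good cube.
Let $\theta_1$ be the centre of its $\theta$-range, and put $Q=N^{\theta_1}$. On
$\cB$ we have
\begin{equation}\label{eq_good}
N^\theta\asymp Q,\qquad
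\kappa,\ x,\ y,\ |x-y|,\ 1+\theta\nu,\ |\Delta_1|,\ |\Delta_2|,\ |\Delta_3|\approx1 .
\end{equation}

\subsection{Differencing}

Let $H=\lceil N^{1/2+\gamma}\rceil$, and write $\Sigma=\sum_{m,n}T(m,n)$, where
$T(m,n)$ is the sum over $k$. Then
\[
H^2\Sigma=\sum_{m,n}\ \sum_{0\le b,c<H}T(m+b,n+c),
\]
and at most $4N^2$ pairs $(m,n)$ contribute. Apply Cauchy--Schwarz in $(m,n)$,
expand the square and integrate against $\chi$. This gives
\begin{equation}\label{eq_vdc}
\int\chi|\Sigma|^2\,d\theta\le\frac{4N^2}{H^2}
\sum_{\substack{h=(a,b,c)\in\Z^3\\|b|,|c|<H}}|I_h|,
\end{equation}
where, with $z=(\xi/N,\theta)$,
\begin{gather*}
I_h=\sum_{\xi\in\Z^3}\int\omega_h(z)\,e\big(F_h(z)\big)\,d\theta,\qquad
\omega_h(z)=\chi(\theta)w(\xi+h)\overline{w(\xi)},\\
F_h(z)=\alpha N\Big(\Phi\big(z+(h/N,0)\big)-\Phi(z)\Big).
\end{gather*}
The amplitude $\omega_h$ is supported in $\cB$, vanishes if $|a|>N$, and has
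derivatives of order $j$ of size $O_j(Z^j)$, where $Z=\eta^{-6}$. Clearly
$I_0\ll N^3$.

We first dispose of large $a$. With $m'=m+b$ and $n'=n+c$,
\[
F_h=\alpha a\,(m'^\theta-n'^\theta)+\alpha k\,(m'^\theta-m^\theta-n'^\theta+n^\theta).
\]
On the support of $\omega_h$, the $\theta$-derivative of the first term is
$\gtrsim|a|Q$ in absolute value, by \eqref{eq_good}. That of the second term is
$\lesssim HQ$. So there is an absolute $C_1\ge1$ such that
$|a|\ge\eta^{-C_1}H$ implies
\[
|\partial_\theta F_h|\gtrsim|a|Q,\qquad
\partial_\theta^jF_h\ll_j|a|Q(\log N)^j\quad(j\ge1).
\]
For these $h$, Lemma~\ref{lem_phase} with $d=1$ and $G=|a|Q$ shows that $I_h$ is
negligible.

Since $N^5/H^2\le N^{4-2\gamma}$, it now suffices by \eqref{eq_vdc} to prove
\begin{equation}\label{eq_goal}
\sum_{K\le|h|<2K}|I_h|\lesssim N^3\qquad\text{for }1\le K\lesssim H .
\end{equation}
Fix $K$, and put $G=KQ$ and $g_h=F_h/G$. On $\cB$, the derivatives of $g_h$ of
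order $j\ge1$ are $O_j(Z^j)$. By Taylor's formula,
\begin{equation}\label{eq_taylor}
g_h=\alpha Q^{-1}\Phi_{h/K}+\tO(K/N),
\end{equation}
and the same holds after taking up to three derivatives of $g_h$ and
$\Phi_{h/K}$.

\subsection{The case of large exponents}

Suppose that $\Theta\subset[\frac52+14\gamma,\infty)$. Here we fix $\xi$ and use
only the integral over $\theta$. Let $\rho=N^{-1/2+2\gamma}$, so that
$K/N\le\rho$ and $\rho H\ge1$. Split the $\theta$-range of $\cB$ into
$O(1/\rho)$ intervals of length at most $\rho$.

Fix one interval $U$ and a point $\theta_*\in U$, and evaluate the forms
$\ell_j$ at $(\xi/N,\theta_*)$. By \eqref{eq_taylor}, on $U$ we have
\[
\partial_\theta^jg_h=c_*\ell_j(h/K)+\tO(\rho)\qquad(j=1,2,3),
\]
where $c_*=\alpha N^{\theta_*}/Q\asymp1$. By \eqref{eq_good}, the linear map
$(\ell_1,\ell_2,\ell_3)$ and its inverse have norm $\lesssim1$.

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: if $j\ge2$ and
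$|F^{(j)}|\ge L$ on $U$, then
$\int_U\omega\,e(F)\ll_jL^{-1/j}(\|\omega\|_\infty+\|\omega'\|_1)$. Let $C$ be a
large absolute constant. There are three kinds of $h$.

\begin{enumerate}
\item If $|\ell_1(h/K)|\ge\eta^{-C}\rho$, then one integration by parts bounds
the integral over $U$ by $\tO(1/(G\rho))$. There are $O(K^3)$ such $h$.

\item Suppose that $|\ell_1(h/K)|<\eta^{-C}\rho$ and
$\sigma\le|\ell_2(h/K)|<2\sigma$, where $\eta^{-C}\rho\le\sigma\lesssim1$. Then
the integral is $\lesssim(G\sigma)^{-1/2}$. Surrounding each $h$ by a unit cube
and comparing volumes, the number of such $h$ is
\[
\lesssim K(\rho K+1)(\sigma K+1)\lesssim KH^2\rho\sigma .
\]

\item If both $|\ell_1(h/K)|$ and $|\ell_2(h/K)|$ are less than
$\eta^{-C}\rho$, then $|\ell_3(h/K)|\gtrsim1$, and the integral is
$\lesssim G^{-1/3}$. There are $\lesssim KH^2\rho^2$ such $h$.
\end{enumerate}

Summing over dyadic $\sigma$, over $U$ and over $\xi$, and using $K\lesssim H$,
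we obtain
\[
\sum_{K\le|h|<2K}|I_h|\lesssim
N^3\Big(\frac{H^2}{Q\rho^2}+\frac{H^{5/2}}{Q^{1/2}}+\frac{\rho H^{8/3}}{Q^{1/3}}\Big).
\]
Each term in the bracket is $O(1)$, because $Q\ge N^{5/2+14\gamma}$. This proves
\eqref{eq_goal} in the present case.

\subsection{The case of exponents less than one}

Now suppose that $\Theta$ lies in one of the first two intervals in
\eqref{eq_gamma}, so that $Q\le G\lesssim N^{3/2}$. This time we use the
oscillation in all four variables. Put
\[
\Lambda=\frac NG\Z^3\times\{0\},\qquad t=Z^2G^{-1/2}.
\]
Poisson summation in $\xi$ gives
\[
I_h=N^3\sum_{\lambda\in\Lambda}\int_{\R^4}\omega_h(z)\,
e\big(G(g_h(z)-\lambda\cdot z)\big)\,dz .
\]
Apply Lemma~\ref{lem_phase} to each integral. Since $\nabla g_h\ll Z$, the error
terms have a negligible sum if the exponent $A$ in that lemma is large in terms
of $\varepsilon$. Up to a negligible error, therefore,
\begin{equation}\label{eq_volume}
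I_h\ll N^3\sum_{\lambda\in\Lambda}
\meas\{z\in\cB:|\nabla g_h(z)-\lambda|\le t\}.
\end{equation}

By \eqref{eq_taylor}, \eqref{eq_good} and part (a) of Section~\ref{sec_family},
we have $|\nabla g_h|\approx1$ on $\cB$. Hence there is an absolute $C_2$ such
that all the sets in \eqref{eq_volume} are empty when $N/G\ge\eta^{-C_2}$. If
$\Theta\subset(0,\frac12-2\gamma]$, then $G\lesssim N^{1-\gamma}$, so this always
happens and \eqref{eq_goal} follows.

We may thus assume that $\Theta\subset[\frac12+5\gamma,1-4\gamma]$ and
$N/G<\eta^{-C_2}$. Put
\[
\rho=\eta^{C_3}N/G,
\]
where $C_3$ is a large absolute constant. Each of $t$, $K/N$ and $1/K$ is
$\lesssim N^{-\gamma}\cdot N/G$. Indeed, this follows respectively from
$G\lesssim N^{3/2}$, from $K^2Q\lesssim N^{2-2\gamma}$ and from
$Q\le N^{1-4\gamma}$. For small $\varepsilon$ we conclude that
\begin{equation}\label{eq_scales}
\max(t,\ K/N,\ 1/K)\le\rho\le\eta^{C_3-C_2}.
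\end{equation}
In Steps 1--3 below, the powers of $\eta$ hidden in our notation do not depend
on $C_3$. We choose $C_3$ so large that every error $\tO(\rho)$ there is small
compared with every lower bound $\gtrsim1$.

Cover $\cB$ by $O(\rho^{-4})$ boxes $U\subset\cB$ of diameter at most $\rho$.
Fix $U$ and a point $z_0\in U$. Evaluate $\ell_1,D,\sM,J$ at $z_0$, and let
$c_*\asymp1$ be the value of $\alpha N^\theta/Q$ there. Put
\[
E(h,\lambda)=\{z\in U:|\nabla g_h(z)-\lambda|\le t\}.
\]

\smallskip
\noindent\emph{Step 1: the relevant $h$ and $\lambda$.}
The gradient $\nabla g_h$ varies by $\tO(\rho)$ on $U$, and $\Lambda$ has spacing
$N/G\ge\rho$. So for each $h$ the set $E(h,\lambda)$ is non-empty for only
$\tO(1)$ values of $\lambda$. Call $h$ \emph{relevant} if there is at least one
such $\lambda$.

The last coordinate of $\lambda$ is zero. By \eqref{eq_taylor} and
\eqref{eq_scales}, a relevant $h$ therefore satisfies
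\begin{equation}\label{eq_slab}
\ell_1(h/K)=\tO(\rho).
\end{equation}
Use the first formula in \eqref{eq_plane} to define $\zeta=\zeta(v)$ for every
$v\in\R^3$. By \eqref{eq_good}, the map $v\mapsto(\zeta(v),\ell_1(v))$ and its
inverse have norm $\lesssim1$. Write $\zeta_h=\zeta(h/K)$. For relevant $h$, the
vector $h/K$ is within $\tO(\rho)$ of the point of the plane $\ell_1=0$ with
parameter $\zeta_h$. It follows that $|\zeta_h|\approx1$ and
\begin{equation}\label{eq_hessian}
\nabla^2g_h=M_h+\tO(\rho)\quad\text{on }U,\qquad\text{where }
M_h=c_*D^{-1}\sM(\zeta_h)D^{-1}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the volume for a single $h$.}
By the defining property of the resultant, for $i=1,2$ we can write
\[
\Delta_3\,\zeta_i^5=A_i\,\partial_{\zeta_1}J+B_i\,\partial_{\zeta_2}J,
\]
where $A_i,B_i$ are quadratic forms whose coefficients are fixed polynomials in
those of $J$. Thus \eqref{eq_good} gives
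\begin{equation}\label{eq_simple}
|\nabla J(\zeta)|\gtrsim1\qquad\text{for }|\zeta|\approx1 .
\end{equation}
Each partial derivative of $J$ is a linear combination of the $3\times3$ minors
of $\sM(\zeta)$, with coefficients $\tO(1)$. So one of these minors is
$\gtrsim1$ in absolute value. For relevant $h$, the singular values
$\beta_1\ge\dots\ge\beta_4$ of $M_h$ consequently satisfy
\[
\beta_1,\beta_2,\beta_3\approx1,\qquad\beta_4\approx|J(\zeta_h)| .
\]
We apply Lemma~\ref{lem_volume} to $\nabla g_h$, using \eqref{eq_hessian}, first
with $d=3$ and then with $d=4$. For a suitable absolute constant $C$ this gives
\begin{equation}\label{eq_two}
\meas E(h,\lambda)\lesssim
\begin{cases}
t^3\rho&\text{always},\\
t^4/|J(\zeta_h)|&\text{if }|J(\zeta_h)|\ge\eta^{-C}\rho .
\end{cases}
\end{equation}

\smallskip
\noindent\emph{Step 3: counting the directions.}
For $\sigma>0$, the set of $\zeta$ with $|\zeta|\approx1$ and
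$|J(\zeta)|\le\sigma$ has area $\lesssim\sigma$. To see this, split it according
to which partial derivative is large in \eqref{eq_simple}. On each line parallel
to the corresponding axis, that derivative is large on $O(1)$ intervals, and $J$
is monotone on each of them. Now integrate over the lines.

Let $\sigma\ge\rho$, and surround each point $h/K$ by a cube of side
$1/K\le\rho$. If $h$ is relevant and $|J(\zeta_h)|\le\sigma$, then by
\eqref{eq_slab} every point of its cube satisfies $\ell_1=\tO(\rho)$,
$|\zeta|\approx1$ and $J(\zeta)=\tO(\sigma)$. Comparing volumes, we get
\begin{equation}\label{eq_count}
\big|\{h\text{ relevant}:|J(\zeta_h)|\le\sigma\}\big|\lesssim K^3\rho\sigma .
\end{equation}

\smallskip
\noindent\emph{Step 4: summation.}
Split the relevant $h$ dyadically according to the size of $|J(\zeta_h)|$,
keeping those with $|J(\zeta_h)|<\eta^{-C}\rho$ in one class. Step 1,
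\eqref{eq_two} and \eqref{eq_count} give
\[
\sum_h\sum_\lambda\meas E(h,\lambda)\lesssim K^3\rho\,t^4+K^3\rho^2\cdot t^3\rho .
\]
We sum over the $O(\rho^{-4})$ boxes $U$ and insert the result in
\eqref{eq_volume}. Since $\rho\approx N/G$, $t\approx G^{-1/2}$, $G=KQ$ and
$K\lesssim H$, we find
\begin{align*}
\sum_{K\le|h|<2K}|I_h|
&\lesssim N^3K^3\Big(\frac{t^4}{\rho^3}+\frac{t^3}\rho\Big)
\lesssim K^3G+\frac{K^3N^2}{G^{1/2}}\\
&\lesssim N^{2+4\gamma}Q+N^{13/4+5\gamma/2}Q^{-1/2}.
\end{align*}
Both terms are at most $N^3$, because $N^{1/2+5\gamma}\le Q\le N^{1-4\gamma}$.
This proves \eqref{eq_goal} and completes the proof of
Proposition~\ref{prop_moment}.\qed

\section{The remaining exponents}\label{sec_remaining}

For $K$ near $\sqrt N$, the leading terms of our two estimates for the sum in
\eqref{eq_goal} are $N^{2+\theta}$ and $N^{17/4-\theta/2}$. The first is what
one gets from the absolute values of the integrals after Poisson summation, and
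the second from the absolute values before it. Both exceed $N^3$ when
$1<\theta<5/2$. Progress along these lines would thus need cancellation between
different stationary points. We have no reason to doubt the expected answer,
which is already implicit in \cite{TY,Shubin}.

\begin{conjecture}
For every $\alpha>0$ and almost every $\theta\in(1,5/2)$, the sequence
$(\alpha n^\theta)_{n\in\N}$ has Poissonian pair correlation.
\end{conjecture}

The results of \cite{RT} and Theorem~\ref{thm_small} concern horizontal and
vertical lines in the $(\alpha,\theta)$-plane. In the spirit of \cite{BM}, one
may ask about other curves.

\begin{question}
Does $(\alpha n^\theta)_{n\in\N}$ have Poissonian pair correlation for almost
every point $(\alpha,\theta)$ on an arbitrary non-constant analytic curve in
$(0,\infty)\times(0,1)$?
\end{question}

\appendix
\section{Sublevel sets and oscillatory integrals}

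The three results in this appendix are standard in nature. We prove them in the
forms used above.

\begin{proof}[Proof of Theorem~\ref{thm_sublevel}]
Let $S=\{g\in V:\sup_\Omega|g|=1\}$, a compact set. It suffices to treat
$g\in S$ and small $u$. Let $(z,g)\in\Omega\times S$. The Taylor series of $g$
at $z$ is non-zero, so $\partial_v^jg(z)\ne0$ for some $j\ge0$ and some unit
vector $v$. By continuity there are $c_0>0$ and a ball $B$ around $z$ such that
$|\partial_v^j\tilde g|\ge c_0$ on $B$ for all $\tilde g\in S$ near $g$.

If $j=0$, the set $\{|\tilde g|\le u\}$ misses $B$ when $u<c_0$. If $j\ge1$, it
meets each chord of $B$ parallel to $v$ in a set of length
$O_j((u/c_0)^{1/j})$, by the one dimensional sublevel set estimate
\cite[\S2]{CCW}. Its intersection with $B$ then has measure $O(u^{1/j})$.
Finitely many of these neighbourhoods cover $\Omega\times S$, and the theorem
follows.
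\end{proof}

\begin{lemma}\label{lem_phase}
Let $Z\ge1$, $G\ge Z^4$ and $t=Z^2G^{-1/2}$. Let $\omega\in C_c^\infty(\R^d)$
have support of measure at most $1$, and let $g$ be real and smooth near
$\supp\omega$. Suppose that the derivatives of $\omega$ of each order $j\ge0$,
and those of $g$ of each order $j\ge2$, are $O_j(Z^j)$ on $\supp\omega$. Put
$m_0=\min_{\supp\omega}|\nabla g|$. Then for every $A\in\N$,
\[
\int\omega\,e(Gg)\ll_A\meas\{z\in\supp\omega:|\nabla g(z)|\le t\}
+\big(Z^2(1+m_0)\big)^{-A}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth function supported in the unit ball and equal to $1$
on the ball of radius $1/2$. The amplitude $\omega\,\vartheta(\nabla g/t)$
contributes at most a constant times the first term.

On the support of the remaining amplitude we have
$|\nabla g|\ge m_1:=\max(t/2,m_0)$. Since $t\le1$, the derivatives of order $j$
of that amplitude are $O_j((Z^2/t)^j)$, and those of $\nabla g/|\nabla g|^2$ are
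$O_j(m_1^{-1}(Z^2/t)^j)$. Integrate by parts $A$ times, using the operator
$(2\pi iG|\nabla g|^2)^{-1}\nabla g\cdot\nabla$, which fixes $e(Gg)$. Each step
gains a factor
\[
\frac{Z^2}{Gtm_1}=\frac t{Z^2m_1}\ll\frac1{Z^2(1+m_0)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_volume}
Let $U\subset\R^4$ be convex of diameter at most $\rho$, and let
$\Psi:U\to\R^4$ be continuously differentiable. Let $M$ be a matrix with
singular values $\beta_1\ge\dots\ge\beta_4$, and let $1\le d\le4$. Suppose that
$\beta_d>0$ and that $\|D\Psi-M\|_{\mathrm{op}}\le\beta_d/2$ on $U$. Then for all
$\lambda\in\R^4$ and $t>0$,
\[
\meas\{z\in U:|\Psi(z)-\lambda|\le t\}\ll\frac{t^d\rho^{4-d}}{\beta_1\cdots\beta_d}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the span of the first $d$ right singular vectors of $M$. Suppose that
$z,z'$ belong to the set in question and that $z-z'\in W$. Then
\[
|M(z-z')|\le2t+\tfrac12\beta_d|z-z'|\le2t+\tfrac12|M(z-z')|,
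\]
so $|M(z-z')|\le4t$. Each slice of the set parallel to $W$ therefore lies in an
ellipsoid with semi-axes $4t/\beta_1,\dots,4t/\beta_d$. The projection of $U$ to
$W^\perp$ has measure $O(\rho^{4-d})$, and Fubini's theorem finishes the proof.
\end{proof}

\end{document}
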